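\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\fp}{\mathop{\mathrm{f.p.}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}

\begin{document}

\title{Spectral stability of inviscid Poiseuille flow\\ in elliptic pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}
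\maketitle

\begin{abstract}
Poiseuille flow in a straight pipe is a stationary solution of the
three-dimensional Euler equations. Its stability is classical for a
circular cross-section, where the eigenvalue problem reduces to an
ordinary differential equation and Rayleigh's sign argument applies.
Neither feature survives a deformation of the circle into an ellipse. We
prove that the flow is nevertheless spectrally stable in every elliptic
pipe, whatever the aspect ratio, and in every pipe whose cross-section is
close enough to an ellipse. No symmetry is imposed on the disturbances or
on the deformation of the wall, and the linearized evolution grows more
slowly than any exponential in the energy norm. The proof adapts the
homotopy method that Gallay and Smets devised for columnar vortices. An
unstable mode is deformed into a neutral one, which is shown to minimize a
renormalized energy, and comparison functions built from confocal
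coordinates show that no such minimizer can exist.
\end{abstract}

\section{Introduction}\label{sec1}

Can the laminar flow in a straight pipe be unstable for reasons that have
nothing to do with viscosity? In a plane channel the answer is negative, by
Rayleigh's inflection point theorem \cite{Ra1}, and it is negative in a
circular pipe as well \cite{Ra2,BG}. In both cases a symmetry of the
cross-section reduces the eigenvalue problem to an ordinary differential
equation, and one integration by parts produces a quantity of definite
sign. For other shapes the velocity depends on two transverse variables.
The eigenvalue problem is then an elliptic equation with a complex
coefficient, which becomes singular along a whole curve when the growth
rate tends to zero.

The first example beyond the circle is the ellipse, which interpolates
between the two classical geometries and whose velocity profile is still a
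quadratic polynomial. Its viscous stability has been studied since the
1970s, and elongated elliptic pipes are found numerically to be unstable at
high Reynolds number, see Section~\ref{subsec13}. The inviscid question is
more basic: {\em does Poiseuille flow in an elliptic pipe admit a growing
mode for the Euler equations?} We show that it does not, for any aspect
ratio, and that this property persists under small deformations of the
wall. We know of no earlier proof of inviscid stability for Poiseuille flow
in a simply connected pipe that is not circular.

Let $D \subset \R^2$ be a smooth, bounded, simply connected domain with
outward normal $n$. Points of the pipe $D \times \R$ are denoted by $(x,z)$,
with $x = (x_1,x_2)$. We consider the Euler equations
\begin{equation}\label{eq:Euler}
  \partial_t u + (u\cdot\nabla_{x,z})u \,=\, -\nabla_{x,z}\, p\,, \qquad
  \div_{x,z} u \,=\, 0\,, \qquad u\cdot n|_{\partial D \times \R} \,=\, 0\,,
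\end{equation}
and we split the velocity as $u = (u_\perp,u_z)$. In the sequel $\nabla$,
$\div$, $\Delta$ act on $x$ only, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Poiseuille flows}\label{subsec11}

The Poiseuille flow in $D \times \R$ is $u = U(x)e_z$, where
\begin{equation}\label{eq:Pois}
  -\Delta U \,=\, \hbox{const} \,>\, 0 \quad \hbox{in } D\,, \qquad
  U|_{\partial D} \,=\, 0\,, \qquad \max U \,=\, 1\,.
\end{equation}
It is a stationary solution of \eqref{eq:Euler}, and also of the
Navier-Stokes equations with a constant pressure gradient. For the ellipse
with semi-axes $a_1 \ge a_2$ one has
\begin{equation}\label{eq:ellipse}
  U(x) \,=\, 1 - \frac{x_1^2}{a_1^2} - \frac{x_2^2}{a_2^2}\,, \qquad
  \hbox{and we set}\quad A \,=\, \frac{a_1^2}{a_2^2} \,\ge\, 1\,.
\end{equation}
We linearize \eqref{eq:Euler} at this flow and consider disturbances
proportional to $e^{ikz}$, with $k \in \R\setminus\{0\}$. Writing
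\[
  \nabla_k \,=\, (\nabla,ik)\,, \qquad \Delta_k \,=\, \Delta - k^2\,, \qquad
  \div_k u \,=\, \div u_\perp + iku_z\,,
\]
we obtain the equation $\partial_t u = L_k u$, where
\begin{equation}\label{eq:Lk}
  L_k u \,=\, -ikUu - Bu - \nabla_k p\,, \qquad
  Bu \,=\, (\nabla U\cdot u_\perp)\,e_z\,,
\end{equation}
and the pressure is the solution of
\begin{equation}\label{eq:press}
  \Delta_k p \,=\, -2ik\,\nabla U\cdot u_\perp \quad \hbox{in } D\,, \qquad
  \partial_n p|_{\partial D} \,=\, 0\,.
\end{equation}
The operator $L_k$ is bounded in the energy space
\[
  X_k \,=\, \bigl\{u \in L^2(D)^3 \,\big|\, \div_k u = 0\,,~
  u_\perp\cdot n|_{\partial D} = 0\bigr\}\,.
\]

\subsection{Statement of the results}\label{subsec12}

\begin{thm}\label{thm:main1}
If $D$ is an ellipse, then for every $k \neq 0$ the spectrum of $L_k$ in
$X_k$ satisfies
\begin{equation}\label{eq:spec}
  \sigma(L_k) \,\subset\, i\R\,.
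\end{equation}
\end{thm}

\begin{rem}\label{rem:sign}
This is not a consequence of a sign condition in the style of Rayleigh. The
role of the curvature of the profile is played here by a quadratic form $Q$
on each level curve of $U$, see \eqref{eq:Qdef}. That form is nonnegative
for the circle. For any other ellipse it takes both signs, on every level
curve and for every $k \neq 0$.
\end{rem}

Our second result shows that the explicit form of the profile is not
essential. It applies in particular to arbitrary small deformations of the
circular pipe.

\begin{thm}\label{thm:main2}
For any ellipse $E$ there exist an integer $N \ge 1$ and a number
$\eps > 0$ with the following property. If $\Phi : \overline E \to \R^2$ is
smooth and $\|\Phi - \mathrm{id}\|_{C^N} \le \eps$, then \eqref{eq:spec}
holds for the Poiseuille flow of the cross-section $D = \Phi(E)$, for all
$k \neq 0$.
\end{thm}

Note that $\eps$ does not depend on $k$. Next, let $L$ be the full
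linearized operator in the space $L^2_\sigma(D\times\R)$ of square
integrable, divergence-free fields that are tangent to the wall. After a
Fourier transform in $z$, it is the direct integral of the operators $L_k$.

\begin{thm}\label{thm:main3}
Let $D$ be as in Theorem~\ref{thm:main1} or~\ref{thm:main2}. Then
$\sigma(L) \subset i\R$, and for every $a > 0$ there exists $C_a > 0$ such
that
\[
  \|e^{tL}u\| \,\le\, C_a\,e^{a|t|}\,\|u\|\,, \qquad
  t \in \R\,, \quad u \in L^2_\sigma(D\times\R)\,.
\]
\end{thm}

Finally, in such a pipe, any instability at a fixed wave number disappears
with the viscosity, in the sense that its growth rate tends to zero.

\begin{cor}\label{cor:visc}
Let $D$ be as above, $k \neq 0$ and $a > 0$. If $\nu > 0$ is small enough,
the problem
\begin{equation}\label{eq:NS}
  (s + ikU + B)u + \nabla_k p \,=\, \nu\Delta_k u\,, \qquad
  \div_k u \,=\, 0\,, \qquad u|_{\partial D} \,=\, 0\,,
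\end{equation}
has no nontrivial solution with $\Re s \ge a$.
\end{cor}

\subsection{Previous results and perspectives}\label{subsec13}

Rayleigh's criterion for the circular pipe \cite{Ra2} was extended to
arbitrary three-dimensional modes by Batchelor and Gill \cite{BG}. It was
recently refined by Deguchi, Munawar and Song \cite{DMS}, still for
axisymmetric profiles. Parallel flows that depend on two transverse
variables have been studied by Hocking \cite{Ho1}, Benney \cite{Be}, Hall
and Horseman \cite{HH}, and many others, in particular as models of streaks.
Li \cite{Li} proved the semicircle theorem and some necessary conditions
for instability in that setting. The work closest to our critical layer
analysis is that of Deguchi \cite{De}, who used large Reynolds number
asymptotics to derive a necessary condition for the existence of a limiting
neutral mode. The relation $m_p'(c) = 0$ in Lemma~\ref{lem:Dir} is a
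condition of that kind, and we claim no novelty for it. By
Remark~\ref{rem:sign}, it does not by itself exclude anything in a
non-circular elliptic pipe.

The viscous problem in an elliptic pipe was treated asymptotically by
Hocking \cite{Ho2} for large aspect ratios, and by Davey and Salwen
\cite{DS} near the circle. Kerswell and Davey \cite{KD} found numerically
that the flow becomes unstable when $a_1/a_2$ exceeds a value close to
$10.4$. Corollary~\ref{cor:visc} confirms that this instability has no
inviscid counterpart. The geometry does matter, since computations in
channels with longitudinal grooves reveal an inviscid instability of
Poiseuille flow \cite{MMF}.

Our strategy is taken from the work of Gallay and Smets \cite{GS} on
columnar vortices. They follow a hypothetical unstable eigenvalue along a
homotopy that ends in a stable configuration. The eigenvalue has to reach
the essential spectrum, and they rule this out by a study of the critical
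layer, using integral identities and explicit comparison functions. For
planar shear flows, the use of limiting neutral modes goes back to Tollmien
and Howard, and was made rigorous by Lin \cite{Lin}. In those works the
critical layer is a singular point of an ordinary differential equation.
Here it is a curve, and we replace the comparison of Frobenius solutions by
a Dirichlet principle for a Hadamard finite part. For planar flows and
constant test functions, this finite part is the quantity that appears in
the criterion of Rosenbluth and Simon \cite{RS}. Related renormalized
energies occur in conformal geometry \cite{CC}.

We do not know whether Poiseuille flow is stable in every convex pipe.
Proposition~\ref{prop:hom} and Lemma~\ref{lem:Dir} reduce that question to
the construction of suitable comparison functions. We also leave open the
optimal growth rate in Theorem~\ref{thm:main3}. One cannot expect a uniform
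bound, because disturbances independent of $z$ grow linearly in time.

\subsection{Organization of the paper}\label{subsec14}

In Section~\ref{sec2} we reduce the spectral problem to a scalar equation
for the pressure, and we remove a small neighborhood of the point where $U$
is maximal. Section~\ref{sec3} contains estimates that are uniform up to the
essential spectrum, and the Dirichlet principle for neutral modes.
Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in
Section~\ref{sec4}, and Theorem~\ref{thm:main3} in Section~\ref{sec5}. The
appendix contains two technical lemmas and the proof of
Corollary~\ref{cor:visc}.

\section{Formulation of the spectral problem}\label{sec2}

From now on we assume that $D$ is {\em admissible}, meaning that the only
critical point of $U$ in $\overline D$ is a nondegenerate maximum $x_*$.
Ellipses and their small deformations are admissible. We write the spectral
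parameter as $s = -ikc$. Given a smooth domain $\Omega \subset D$, we
consider the problem
\begin{equation}\label{eq:Ray}
  \Delta_k p \,=\, 2v\,, \qquad (U-c)\,v \,=\, \nabla U\cdot\nabla p
  \quad \hbox{in } \Omega\,, \qquad \partial_n p|_{\partial\Omega} \,=\, 0\,.
\end{equation}
When $c \notin \R$, any solution $p \in H^2(\Omega)$ is smooth up to the
boundary, and satisfies
\begin{equation}\label{eq:weak}
  \int_\Omega \frac{e(p,\chi)}{(U-c)^2}\dd x \,=\, 0 \quad
  \hbox{for all } \chi \in H^1(\Omega)\,, \qquad
  e(\varphi,\psi) \,:=\, \nabla\varphi\cdot\nabla\bar\psi + k^2\varphi\bar\psi\,.
\end{equation}
For sesquilinear expressions we abbreviate $e(\varphi,\varphi)$ as
$e(\varphi)$, and so on. A nontrivial solution of \eqref{eq:Ray} with
$k > 0$ and $\Im c > 0$ is called an {\em unstable mode} in $\Omega$.

\begin{prop}\label{prop:red}
If there is no unstable mode in $D$, then for all $k \neq 0$ and
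$s \notin i\R$ the operator $s - L_k$ is invertible, both in $L^2(D)^3$ and
in $X_k$.
\end{prop}

\begin{proof}
Formulas \eqref{eq:Lk}, \eqref{eq:press} define $L_k$ on the whole of
$L^2(D)^3$. Let $\gamma = s + ikU$. The operator $\gamma + B$ is invertible
because $B^2 = 0$, and $u \mapsto \nabla_k p$ is compact. Thus $s - L_k$ is
Fredholm of index zero. If $u$ is in its kernel, then
$u_\perp = -\nabla p/\gamma$, and \eqref{eq:press} becomes \eqref{eq:Ray}.
That problem is invariant under $k \mapsto -k$ and under complex
conjugation, so that $p = 0$, and then $u = 0$. Finally, if
$(s-L_k)u = f \in X_k$, then $\gamma u = f - Bu - \nabla_k p$. Taking the
normal trace and the divergence, we find $u_\perp\cdot n = 0$ and
$\gamma\div_k u = 0$. Hence $u \in X_k$.
\end{proof}

The point $x_*$ would complicate the analysis near $c = 1$, and we cut it
out. For $0 < \delta < 1$ let
\[
  \Omega_\delta \,=\, \{x \in D \,|\, U(x) < 1-\delta\}\,, \qquad
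  \hbox{and let}\quad \Omega_0 \,=\, D\,.
\]
Given $v \in L^2(D)$, we solve $\Delta_k p = 2v$ in $\Omega_\delta$ with the
Neumann condition, and we set
\[
  K_{\delta,k}(c)\,v \,=\, \mathbf{1}_{\Omega_\delta}\,
  \frac{\nabla U\cdot\nabla p}{U-c}\,.
\]
This operator is compact in $L^2(D)$ and analytic in the half-plane
$\Im c > 0$, and it tends to zero as $\Im c \to \infty$. Unstable modes in
$\Omega_\delta$ correspond to its nonzero fixed points. It is norm
continuous in $k > 0$, and the following fact is checked in
Section~\ref{subsec61}.

\begin{lem}\label{lem:hole}
For any $k > 0$, we have $K_{\delta,k}(c) \to K_{0,k}(c)$ in norm as
$\delta \to 0$, locally uniformly in the half-plane $\Im c > 0$.
\end{lem}

\begin{lem}\label{lem:persist}
An unstable mode in $D$ gives rise to an unstable mode in $\Omega_\delta$
for all small $\delta > 0$. For fixed $\delta$, the set of wave numbers of
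unstable modes in $\Omega_\delta$ is open.
\end{lem}

\begin{proof}
In both cases we have analytic families such that $K_j \to K$ locally
uniformly, and $1 - K(c_0)$ is not invertible. By the analytic Fredholm
theorem, $1 - K$ is invertible on a small circle centered at $c_0$, so that
$(1-K_j)^{-1}$ is uniformly bounded on that circle for large $j$. If
$1 - K_j$ were invertible in the whole disc for infinitely many $j$, the
maximum principle would bound $(1-K_j(c_0))^{-1}$ along that subsequence,
and $1 - K(c_0)$ would be invertible.
\end{proof}

\section{The eigenvalue equation in an annulus}\label{sec3}

In this section $\Omega = \Omega_\delta$ for some fixed $\delta > 0$. The
annulus $\overline\Omega$ is foliated by the curves
$\Gamma_\ell = \{U = \ell\}$, with $\ell \in I = [0,1-\delta]$, and the
vector field $Y = \nabla U/|\nabla U|^2$ is smooth there.

\subsection{A priori estimates}\label{subsec31}

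Let $p$ be an unstable mode in $\Omega$. We take $\chi = p$ in
\eqref{eq:weak} and separate real and imaginary parts, as in Howard's
semicircle theorem. With respect to the measure $|U-c|^{-4}e(p)\dd x$, the
function $U$ is found to have mean $\Re c$ and variance $(\Im c)^2$. Thus
\begin{equation}\label{eq:Howard}
  0 \,<\, \Re c \,<\, 1-\delta\,, \qquad 0 \,<\, \Im c \,\le\, 1\,.
\end{equation}
Next we apply $\Delta_k$ to the second equation in \eqref{eq:Ray}. The terms
$2\nabla U\cdot\nabla v$ cancel and, since $\Delta U$ is constant, we obtain
\begin{equation}\label{eq:veq}
  \Delta_k v \,=\, \frac{f}{U-c}\,, \qquad
  f \,=\, 2\,\nabla^2U : \nabla^2p - (\Delta U)\,v\,.
\end{equation}
Moreover $v = 0$ on $\partial\Omega$, where $\nabla U$ is parallel to $n$.

To handle the singular factor we use the following bound, which is uniform
for $c$ in bounded subsets of the upper half-plane. If $g \in H^1(\Omega)$
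and $w \in H^1_0(\Omega)$, then
\begin{equation}\label{eq:sing}
\begin{split}
  \Bigl|\int_\Omega \frac{gw}{U-c}\dd x\Bigr| \,&=\,
  \Bigl|\int_\Omega \log(U-c)\,\div(gwY)\dd x\Bigr| \\
  \,&\le\, C\Bigl(\|g\|_{H^1}\|w\|_{H^1}^{1/2}\|w\|^{1/2} +
  \|w\|_{H^1}\|g\|_{H^1}^{1/2}\|g\|^{1/2}\Bigr)\,.
\end{split}
\end{equation}
Indeed, $\log(U-c)$ is uniformly bounded in $L^4$, and
$\|g\|_{L^4}^2 \le C\|g\|\,\|g\|_{H^1}$.

\begin{lem}\label{lem:global}
Given $k_0 > 0$, there exists $C > 0$ such that every unstable mode in
$\Omega$ with $k \ge k_0$ satisfies
\[
  \|p\|_{H^3} + \|\nabla v\| + k\|v\| \,\le\, C\|v\|\,.
\]
In particular, there is no unstable mode in $\Omega$ if $k$ is large enough.
\end{lem}

\begin{proof}
Let $M = \|\nabla v\| + k\|v\|$. The energy estimate for $\Delta_k p = 2v$
gives $k^2\|p\| \le 2\|v\|$ and $k\|\nabla p\| \le 2\|v\|$, hence
$\|\Delta p\| \le 4\|v\|$ and $\|\nabla\Delta p\| \le 2M$. By elliptic
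regularity for the Neumann problem, $\|p\|_{H^2} \le C\|v\|$ and
$\|p\|_{H^3} \le CM$. Therefore $\|f\| \le C\|v\|$ and
$\|f\|_{H^1} \le CM$. Testing \eqref{eq:veq} with $\bar v$ and using
\eqref{eq:sing}, we get $M^2 \le CM^{3/2}\|v\|^{1/2}$, that is,
$M \le C\|v\|$. The last assertion follows because $v \neq 0$.
\end{proof}

The local version below is needed only for Theorem~\ref{thm:main2}.

\begin{lem}\label{lem:local}
Let $O' \Subset O \subset \Omega$ be open sets. Every unstable mode satisfies
\[
  \|\nabla p\|_{H^2(O')} \,\le\, CZ\,, \qquad
  Z \,:=\, \|v\|_{L^2(O)} + \|\nabla p\|_{L^2(O)} + k\|p\|_{L^2(O)}\,,
\]
where $C$ depends only on $O$, $O'$ and on upper bounds for $k$, $|c|$,
$\|U\|_{C^3(O)}$ and $\sup_O |Y|$.
\end{lem}

\begin{proof}
Take $\zeta \in C_c^\infty(O)$ real and equal to $1$ on $O'$, and let
$M = \|\zeta v\|_{H^1} + Z$. Interior estimates for $\Delta p = 2v + k^2p$
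give first $\|\nabla^2 p\|_{L^2(\mathrm{supp}\,\zeta)} \le CZ$, and then
$\|\zeta\nabla p\|_{H^2} \le CM$. Thus $\|\zeta f\| \le CZ$ and
$\|\zeta f\|_{H^1} \le CM$. We test \eqref{eq:veq} with $\zeta^2\bar v$ and
apply \eqref{eq:sing} to $\zeta f$ and $\zeta\bar v$. This yields
$M^2 \le CM^{3/2}Z^{1/2} + CZ^2$, so that $M \le CZ$.
\end{proof}

\subsection{Critical layers and neutral modes}\label{subsec32}

For $\ell \in I$ we define
\[
  m_{\varphi,\psi}(\ell) \,=\, \int_{\Gamma_\ell}
  \frac{e(\varphi,\psi)}{|\nabla U|}\dd\mathcal{H}^1\,.
\]
As $H^2(\Omega)$ is an algebra, the map
$(\varphi,\psi) \mapsto m_{\varphi,\psi}$ is bounded from
$H^3(\Omega) \times H^3(\Omega)$ to $H^2(I)$. We also recall that
$H^3(\Omega) \subset C^1(\overline\Omega)$. If $c$ is an interior point of
$I$, the {\em renormalized energy} is
\begin{equation}\label{eq:Edef}
  \cE(\varphi,\psi) \,=\, \lim_{\eps\to0}\biggl(\int_{|U-c|>\eps}
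  \frac{e(\varphi,\psi)}{(U-c)^2}\dd x - \frac{2}{\eps}\,m_{\varphi,\psi}(c)\biggr)
  \,=\, \fp\int_I \frac{m_{\varphi,\psi}(\ell)}{(\ell-c)^2}\dd\ell\,,
\end{equation}
whenever the limit exists. Although the integrand of $\cE(\varphi)$ is
nonnegative, $\cE(\varphi)$ may be negative.

\begin{df}\label{def:neutral}
A neutral mode with wave number $k > 0$ and speed $c \in (0,1-\delta)$ is a
nontrivial solution of \eqref{eq:Ray} such that $p \in H^3(\Omega)$,
$v \in H^1(\Omega)$, and
\begin{equation}\label{eq:neutral}
  \cE(p,\chi) + i\pi\,m_{p,\chi}'(c) \,=\, 0 \qquad
  \hbox{for all } \chi \in H^3(\Omega)\,.
\end{equation}
\end{df}

\begin{lem}\label{lem:Green}
Let $c \in I$, and let $p \in H^3(\Omega)$, $v \in H^1(\Omega)$ solve
\eqref{eq:Ray}. If $\psi \in H^1(\Omega)$ is of class $C^1$ near $\Gamma_c$
and vanishes on $\Gamma_c$ together with its gradient, then
\[
  \lim_{\eps\to0}\int_{|U-c|>\eps}\frac{e(p,\psi)}{(U-c)^2}\dd x \,=\, 0\,.
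\]
In particular, if $p = 0$ on $\Gamma_c$, then $p \equiv 0$.
\end{lem}

\begin{proof}
Away from $\Gamma_c$ we have $\div((U-c)^{-2}\nabla p) = k^2(U-c)^{-2}p$. By
Green's formula and \eqref{eq:Ray}, the integral is bounded by
$C\eps^{-1}\int_{\Gamma_{c\pm\eps}}|v|\,|\psi|\dd\mathcal{H}^1$. On these
curves $\psi = o(\eps)$, and the traces of $v$ are bounded in $L^2$. This
proves the first claim. The normal derivative of $p$ vanishes on $\Gamma_c$
by \eqref{eq:Ray}. So if $p = 0$ on $\Gamma_c$ we can take $\psi = p$, and
the second claim follows.
\end{proof}

We call {\em extension} of a neutral mode $p$ any function
$\varphi \in H^1(\Omega)$ that is of class $C^1$ near $\Gamma_c$, coincides
with $p$ on $\Gamma_c$, and has zero normal derivative on $\Gamma_c$.

\begin{lem}[Dirichlet principle]\label{lem:Dir}
If $p$ is a neutral mode, then $p$ does not vanish identically on
$\Gamma_c$, and $m_p'(c) = 0$. Moreover, every extension $\varphi$ of $p$
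satisfies
\begin{equation}\label{eq:Dir}
  \cE(\varphi) \,=\, \int_\Omega\frac{e(\varphi-p)}{(U-c)^2}\dd x \,\ge\, 0\,.
\end{equation}
\end{lem}

\begin{proof}
The first claim is contained in Lemma~\ref{lem:Green}. Taking $\chi = p$ in
\eqref{eq:neutral}, we find $\cE(p) = m_p'(c) = 0$, since both numbers are
real. The function $\psi = \varphi - p$ vanishes on $\Gamma_c$ with its
gradient, so that $m_\varphi(c) = m_p(c)$. We insert
$e(\varphi) = e(p) + 2\Re e(p,\psi) + e(\psi)$ into \eqref{eq:Edef}. The
first term gives $\cE(p) = 0$, and the second one disappears in the limit
by Lemma~\ref{lem:Green}.
\end{proof}

\section{The homotopy argument}\label{sec4}

By Proposition~\ref{prop:red}, we have to show that there is no unstable
mode in $D$. We assume that there is one, and we increase the wave number
until the mode disappears. Equivalently, we dilate the pipe. This produces a
neutral mode, for which we then construct an extension of negative energy,
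in contradiction with \eqref{eq:Dir}.

\subsection{The bifurcation point}\label{subsec41}

\begin{prop}\label{prop:hom}
If an admissible domain $D$ carries an unstable mode, there exists a neutral
mode $p$ in $\Omega_\delta$, for some $\delta > 0$. It is a limit of unstable
modes $p_j$ in $\Omega_\delta$, in the sense that $k_j \to k$, $c_j \to c$,
$p_j \rightharpoonup p$ in $H^3$ and $v_j \to v$ in $L^2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:persist}, there is an unstable mode in
$\Omega = \Omega_\delta$ for some $\delta > 0$, with wave number $k_0$ say.
The set $\cK$ of all wave numbers of unstable modes in $\Omega$ is open by
Lemma~\ref{lem:persist}, and bounded by Lemma~\ref{lem:global}. Hence
$k := \sup\cK$ is larger than $k_0$ and does not belong to $\cK$.

Take unstable modes with $k_j \to k$ and $\|v_j\| = 1$. In view of
\eqref{eq:Howard} and Lemma~\ref{lem:global}, we can assume that
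$c_j \to c$, that $p_j \rightharpoonup p$ in $H^3$, and that $v_j \to v$
weakly in $H^1$ and strongly in $L^2$. The limit is a nontrivial solution of
\eqref{eq:Ray}. As $k \notin \cK$, the number $c$ is real, and $c \in I$.

Fix $\chi \in H^3(\Omega)$ and let $m_j = m_{p_j,\chi}$, computed with the
wave number $k_j$. Then $m_j \to m_{p,\chi}$ weakly in $H^2(I)$, hence
strongly in $C^{1,1/4}(I)$. By the coarea formula and an integration by
parts, \eqref{eq:weak} reads
\begin{equation}\label{eq:parts}
  -\frac{m_j(0)}{c_j} - \frac{m_j(1-\delta)}{1-\delta-c_j} +
  \int_I\frac{m_j'(\ell)}{\ell-c_j}\dd\ell \,=\, 0\,.
\end{equation}
If $c$ is an interior point of $I$, Plemelj's formula shows that the limit of
\eqref{eq:parts} is \eqref{eq:neutral}, and the proof is complete.

It remains to exclude the endpoints. If $c = 0$ or $c = 1-\delta$, the
integral in \eqref{eq:parts} is $\cO(1+|\log|c_j-c||)$. Multiplying
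\eqref{eq:parts} by $c_j - c$, we deduce that $m_{p,\chi}(c) = 0$. With
$\chi = p$ this means that $p = 0$ on $\Gamma_c$, which is impossible by
Lemma~\ref{lem:Green}.
\end{proof}

\subsection{Confocal coordinates}\label{subsec42}

We now assume that $U$ is given by \eqref{eq:ellipse}, and that $p$ is a
neutral mode with speed $c$. We take $a_2\sqrt{1-c}$ as the unit of length,
and we keep the letter $k$ for the rescaled wave number. Then
\[
  U - c \,=\, -(1-c)\,\tau\,, \qquad \tau \,=\, q - 1\,, \qquad
  q(x) \,=\, \frac{x_1^2}{A} + x_2^2\,.
\]
The critical curve is $\Gamma = \{\tau = 0\}$, and
$\Omega = \{\tau_- < \tau < \tau_+\}$ with $-1 < \tau_- < 0 < \tau_+$. We
redefine $m$ and $\cE$ using $\tau$ in place of $U - c$. The only effect on
Section~\ref{subsec32} is to reverse the sign in front of $i\pi$ in
\eqref{eq:neutral}. We write $\cE_G$ for the renormalized energy in the
region $G = \Omega$ or $G = \R^2$. Clearly
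$\cE_\Omega(\varphi) \le \cE_{\R^2}(\varphi)$.

The level curves of $q$ are not confocal, but it is enough to use the conics
that are confocal to $\Gamma$. We set
\[
  x_1 \,=\, \sqrt{\lambda+A}\,\cos\eta\,, \qquad
  x_2 \,=\, \sqrt{\lambda+1}\,\sin\eta\,, \qquad
  \lambda > -1\,, \quad \eta \in \R/2\pi\mathbb{Z}\,.
\]
These are orthogonal coordinates in the complement of the focal segment
$\{\lambda = -1\}$. With the notation
\[
  \mu(\eta) \,=\, 1 + (A-1)\sin^2\eta\,, \qquad
  P(\lambda) \,=\, (\lambda+1)(\lambda+A)\,, \qquad h \,=\, \frac{2A}{A+1}\,,
\]
one finds $\tau = \lambda\mu/A$ and $e(\varphi)\dd x = W\dd\lambda\dd\eta$,
where
\begin{equation}\label{eq:W}
  W \,=\, 2\sqrt{P}\,|\partial_\lambda\varphi|^2 +
  \frac{|\partial_\eta\varphi|^2 + k^2(\lambda+\mu)|\varphi|^2}{2\sqrt{P}}\,.
\end{equation}
Since $\tau$ is linear in $\lambda$ for each $\eta$, it follows that
\begin{equation}\label{eq:mE}
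  m_\varphi'(0) \,=\, A^2\int_0^{2\pi}\partial_\lambda W(0,\eta)
  \,\frac{\dd\eta}{\mu^2}\,, \qquad
  \cE_{\R^2}(\varphi) \,=\, A^2\int_0^{2\pi}\Bigl(\fp\int_{-1}^\infty
  \frac{W}{\lambda^2}\dd\lambda\Bigr)\frac{\dd\eta}{\mu^2}\,.
\end{equation}
For a function $T(\eta)$ we define
\begin{equation}\label{eq:Qdef}
  \cN(T) \,=\, \int_0^{2\pi}|T|^2\,\frac{\dd\eta}{\mu^2}\,, \qquad
  Q(T) \,=\, \int_0^{2\pi}\Bigl(|T'|^2 + k^2(\mu-h)|T|^2\Bigr)
  \frac{\dd\eta}{\mu^2}\,.
\end{equation}
If $\varphi \in H^3$ has trace $T$ and zero normal derivative on $\Gamma$,
then $\partial_\lambda\varphi$ and $\partial_\lambda\partial_\eta\varphi$
vanish at $\lambda = 0$, and \eqref{eq:W}, \eqref{eq:mE} give
\begin{equation}\label{eq:mQ}
  m_\varphi'(0) \,=\, -\tfrac14\sqrt{A}\,(A+1)\,Q(T)\,.
\end{equation}
Note that $Q(1) = 0$, because $\int\mu^{-1}\dd\eta = 2\pi A^{-1/2}$ and
$\int\mu^{-2}\dd\eta = \pi(A+1)A^{-3/2}$. When $A > 1$ the constants are not
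in the kernel of $Q$, so $Q$ is indefinite, as stated in
Remark~\ref{rem:sign}.

Our comparison functions are products $\varphi = R(\lambda)T(\eta)$, where
$R$ is real and equal to $1$ in a neighborhood of $[0,\infty)$. For such a
function, \eqref{eq:mE} becomes
\begin{equation}\label{eq:prod}
  A^{-2}\,\cE_{\R^2}(RT) \,=\, \cI(R)\,\cN(T) + \Theta(R)\,Q(T)\,,
\end{equation}
where
\[
  \cI(R) \,=\, \fp\int_{-1}^\infty\Bigl(2\sqrt{P}\,(\partial_\lambda R)^2 +
  k^2\,\frac{\lambda+h}{2\sqrt{P}}\,R^2\Bigr)\frac{\dd\lambda}{\lambda^2}\,,
  \qquad
  \Theta(R) \,=\, \fp\int_{-1}^\infty\frac{R^2}{2\sqrt{P}}
  \,\frac{\dd\lambda}{\lambda^2}\,.
\]
The number $\Theta(R)$ is finite if $A > 1$, or if $R$ vanishes near $-1$.

Let $S(\eta)$ be the trace of $p$ on $\Gamma$. It is of class $C^1$, and by
Lemma~\ref{lem:Dir} and \eqref{eq:mQ},
\begin{equation}\label{eq:QS}
  \cN(S) \,>\, 0\,, \qquad Q(S) \,=\, 0\,.
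\end{equation}
Thus the last term in \eqref{eq:prod} drops out when $T = S$, and only a
one-dimensional integral remains. Definition~\ref{def:neutral} is linear in
$p$ and invariant under $x_2 \mapsto -x_2$. Replacing $p$ by its even or odd
part, we can therefore assume that $S$ is either even or odd in $\eta$.

\subsection{Even modes are excluded}\label{subsec43}

The identity
\[
  \frac{\rm d}{{\rm d}\lambda}\,\frac{\sqrt{P}}{\lambda} \,=\,
  -(A+1)\,\frac{\lambda+h}{2\sqrt{P}\,\lambda^2}
\]
shows that
\begin{equation}\label{eq:I1}
  \cI(1) \,=\, -\frac{k^2}{A+1}\,\Bigl[\frac{\sqrt{P}}{\lambda}
  \Bigr]_{\lambda=-1}^{\lambda=\infty} \,=\, -\frac{k^2}{A+1}\,.
\end{equation}
Suppose that $S$ is even, and take $\varphi = S(\eta)$, which is constant
along the confocal hyperbolas. If $A > 1$, this function is continuous
across the focal segment because $S$ is even, and it belongs to
$H^1_{\rm loc}(\R^2)$ because $P^{-1/2}$ is integrable near $-1$. If
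$A = 1$, then $S$ is constant by \eqref{eq:QS}, and the last term in
\eqref{eq:prod} is absent. In both cases $\varphi$ is an extension of $p$,
and
\[
  \cE_\Omega(\varphi) \,\le\, \cE_{\R^2}(\varphi) \,=\,
  -\frac{A^2k^2}{A+1}\,\cN(S) \,<\, 0\,.
\]
This contradicts \eqref{eq:Dir}.

\subsection{Odd modes are excluded}\label{subsec44}

If $S$ is odd, the factor $R$ has to vanish on the focal segment, and that
costs some energy. We show that the cost is affordable for short waves, and
that long waves cannot satisfy \eqref{eq:QS}. The two ranges overlap for
every aspect ratio.

\begin{lem}\label{lem:odd}
If $k^2 \le 4(A+1)$, then $Q(T) \ge \cN(T)$ for every odd
$T \in H^1(\R/2\pi\mathbb{Z})$.
\end{lem}

\begin{proof}
The function $\sin\eta$ is positive on $(0,\pi)$, and
\[
  -\Bigl(\frac{\cos\eta}{\mu^2}\Bigr)' \,=\,
  \Bigl(1 + 4\,\frac{A-\mu}{\mu}\Bigr)\frac{\sin\eta}{\mu^2}\,.
\]
Since $T(0) = T(\pi) = 0$, the substitution $T = g\sin\eta$ gives
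\[
  \int_0^\pi|T'|^2\,\frac{\dd\eta}{\mu^2} \,\ge\, \int_0^\pi
  \Bigl(1 + 4\,\frac{A-\mu}{\mu}\Bigr)|T|^2\,\frac{\dd\eta}{\mu^2}\,.
\]
On the other hand, as $1 \le \mu \le A$, we have
\[
  (A+1)(h-\mu) \,=\, (A-\mu) - A(\mu-1) \,\le\, \frac{A-\mu}{\mu}\,.
\]
Hence $k^2(h-\mu) \le 4(A-\mu)/\mu$, and the result follows.
\end{proof}

\begin{lem}\label{lem:R}
There exists a smooth function $R$, independent of $k$, that vanishes near
$\lambda = -1$, equals $1$ in a neighborhood of $[0,\infty)$, and satisfies
\[
  \cI(R) \,\le\, \sqrt{A}\,\Bigl(\frac52 - \frac{k^2}{A+1}\Bigr)\,.
\]
\end{lem}

\begin{proof}
We use the variable $r = \sqrt{\lambda+1}$. If $0 \le R \le 1$, then
\begin{equation}\label{eq:IR}
\begin{split}
  \cI(R) - \cI(1) \,&=\, \int_0^1\Bigl(\sqrt{\lambda+A}\,(\partial_rR)^2 -
  k^2\,\frac{r^2+h-1}{\sqrt{\lambda+A}}\,(1-R^2)\Bigr)\frac{\dd r}{(1-r^2)^2} \\
  \,&\le\, \sqrt{A}\,\beta_1 - \frac{k^2}{\sqrt{A}}
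  \Bigl(\beta_2 + \frac{A-1}{A+1}\,\beta_3\Bigr)\,,
\end{split}
\end{equation}
where $\beta_1,\beta_2,\beta_3$ are the integrals of $(\partial_rR)^2$,
$r^2(1-R^2)$ and $1-R^2$ over $(0,1)$ with respect to $(1-r^2)^{-2}\dd r$.
The cubic $R_0 = r(3-r^2)/2$ satisfies $\partial_rR_0 = \frac32(1-r^2)$ and
$1 - R_0^2 = (1-r^2)^2(1-r^2/4)$. It gives $\beta_1 = 9/4$,
$\beta_2 = 17/60$ and $\beta_3 = 11/12$.

We now multiply $\partial_rR_0$ by a cutoff function in $C_c^\infty(0,1)$
with values in $[0,1]$, and we normalize the primitive so that $R(0) = 0$
and $R(1) = 1$. As the cutoff tends to $1$, the three integrals converge by
dominated convergence. We can thus achieve $\beta_1 \le 5/2$,
$\beta_2 \ge 1/4$ and $\beta_3 \ge 3/4$. Then \eqref{eq:I1} and
\eqref{eq:IR} give
\[
  \cI(R) \,\le\, \frac52\sqrt{A} - k^2\,\frac{A + \sqrt{A} - 1/2}{\sqrt{A}\,(A+1)}\,,
\]
which implies the claim.
\end{proof}

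If $S$ is odd, \eqref{eq:QS} and Lemma~\ref{lem:odd} force $k^2 > 4(A+1)$.
The extension $\varphi = RS$, with $R$ as in Lemma~\ref{lem:R}, then
satisfies $\cE_\Omega(\varphi) \le A^2\cI(R)\cN(S) < 0$. This again
contradicts \eqref{eq:Dir}, and Theorem~\ref{thm:main1} is proved.

\subsection{Nearly elliptic pipes}\label{subsec45}

We turn to Theorem~\ref{thm:main2}. The main new difficulty is that the
parity of a neutral mode is no longer defined. We can assume that
$E = \{q < 1\}$. If the theorem fails, there is a sequence of domains
$D = \Phi(E)$, with $\Phi \to \mathrm{id}$ in $C^\infty(\overline E)$, each of
which carries an unstable mode. Below, $o(1)$ denotes quantities that tend
to zero along this sequence, uniformly in all other parameters, and $C$
denotes constants that depend only on $A$. The next lemma is proved in
Section~\ref{subsec62}.

\begin{lem}\label{lem:straight}
The domains $D$ are eventually admissible. For any $c \in (0,1)$, the
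rescaled profile
\[
  \tilde q(x) \,=\, \frac{1 - U(x_* + \sqrt{1-c}\,x)}{1-c}
\]
has a smooth extension to $\R^2$, and there is a bi-Lipschitz map $\Psi$ of
$\R^2$ onto itself, which is a smooth diffeomorphism of $\R^2\setminus\{0\}$,
such that, uniformly in $c$:\\[1mm]
i) $\tilde q\circ\Psi = q$, and $\nabla\Psi = \mathrm{Id} + o(1)$ uniformly
on $\R^2\setminus\{0\}$;\\[1mm]
ii) $\tilde q \to q$ and $\Psi \to \mathrm{id}$ in $C^\infty$ on compact
subsets of $\R^2\setminus\{0\}$;\\[1mm]
iii) the differential of $\Psi$ maps the normals of $\Gamma$ to the normals
of $\Psi(\Gamma)$.
\end{lem}

Let $p$ be the neutral mode given by Proposition~\ref{prop:hom}, and $c$ its
speed. We rescale as in the lemma, and pull everything back by $\Psi$. The
annulus becomes $\Omega = \{\tau_- < \tau < \tau_+\}$, and $e$ is replaced by
\[
  \tilde e(\varphi,\psi) \,=\, \nabla\varphi\cdot\mathsf{M}\nabla\bar\psi +
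  k^2\,\mathsf{J}\,\varphi\bar\psi\,,
\]
where $\mathsf{M} = \mathrm{Id} + o(1)$ and $\mathsf{J} = 1 + o(1)$,
uniformly in the plane and in $C^\infty$ near $\Gamma$. We denote by
$\tilde m$ and $\tilde\cE_G$ the corresponding quantities, to which
\eqref{eq:neutral} and Lemma~\ref{lem:Dir} apply. By iii), the normal
derivative on $\Gamma$ vanishes exactly when $\partial_\lambda$ does, and
$\nabla q\cdot\mathsf{M}\nabla\eta = 0$ on $\Gamma$.

In particular, the mixed terms in the analog of \eqref{eq:W} have a
coefficient that vanishes at $\lambda = 0$. So they do not contribute to
$\tilde m'(0)$ for functions with zero normal derivative. If
$\varphi,\psi \in H^3$ are such functions, with traces $T_1,T_2$, it follows
that
\begin{equation}\label{eq:Qpert}
  \tilde m_{\varphi,\psi}'(0) \,=\, -\tfrac14\sqrt{A}\,(A+1)\,Q(T_1,T_2) +
  o(1)\,\|T_1\|_k\|T_2\|_k\,,
\end{equation}
where $\|T\|_k^2 = \|T'\|^2 + k^2\|T\|^2$. We normalize the trace $S$ of $p$
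by $\cN(S) = 1$. As $\tilde m_p'(0) = 0$, we deduce from \eqref{eq:Qpert}
and \eqref{eq:Qdef} that
\begin{equation}\label{eq:Sbd}
  \|S\|_k \,\le\, Ck\,, \qquad Q(S) \,=\, o(1)\,k^2\,.
\end{equation}

Let $R$ be as in Lemma~\ref{lem:R}, and let $\cC_d = \{|\tau| < d\}$. We fix
$\tau_0 > 0$ so small that $R = 1$ on $\cC_{\tau_0}$. If $d \le \tau_0$ and
$\cC_d \subset G$, we define
\[
  \|\varphi\|_G^2 \,=\, \sum_{j=0}^2\int_{\cC_d}\Bigl(|\partial_\lambda^j
  \nabla\varphi|^2 + k^2|\partial_\lambda^j\varphi|^2\Bigr)\dd x +
  \int_{G\setminus\cC_d}\frac{e(\varphi)}{\tau^2}\dd x\,.
\]
We take $d = \tau_0$ when $G = \R^2$. For $G = \Omega$, a value of $d$
depending only on $A$ is chosen in Step~3. The finite part over $(-d,d)$ is a
continuous functional of $m \in H^2(-d,d)$, so that
\begin{equation}\label{eq:Epert}
  |\cE_G(\varphi,\psi)| \,\le\, C\|\varphi\|_G\|\psi\|_G\,, \qquad
  |\tilde\cE_G(\varphi,\psi) - \cE_G(\varphi,\psi)| \,\le\,
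  o(1)\,\|\varphi\|_G\|\psi\|_G\,.
\end{equation}
By \eqref{eq:W}, we have $\|RT\|_{\R^2} \le C(\|T\|_k + \|T\|)$ for any $T$.
We also have $\|T\|_{\R^2} \le C\|T\|_k$ if $T$ is constant, or if $T$ is
even and $A > 1$. In each of the cases below we exhibit an extension with
$\tilde\cE_{\R^2}(\varphi) < 0$, which contradicts \eqref{eq:Dir}.

\medskip\noindent{\bf Step 1: short waves.} If $k^2 \ge 3(A+1)$, we take
$\varphi = RS$, which requires no parity. By \eqref{eq:prod},
\eqref{eq:Sbd}, \eqref{eq:Epert} and Lemma~\ref{lem:R},
\[
  \tilde\cE_{\R^2}(RS) \,=\, A^2\cI(R) + o(1)\,k^2 \,\le\,
  -\frac{A^{5/2}k^2}{6(A+1)} + o(1)\,k^2 \,<\, 0\,.
\]
So we assume henceforth that $k^2 \le 3(A+1)$. Let $S_0$ be the mean of $S$,
and consider the extension $\varphi_1 = S_0 + R\,(S-S_0)$. By \eqref{eq:Sbd}
and Poincar\'e's inequality, $\|\varphi_1\|_{\R^2} \le Ck$.

\medskip\noindent{\bf Step 2: the circle.} If $A = 1$, then
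$\|S'\|^2 = Q(S) = o(1)k^2$. Hence $\|\varphi_1 - S_0\|_{\R^2} = o(1)k$ and
$\cN(S_0) = 1 + o(1)$. Using \eqref{eq:I1} and \eqref{eq:Epert} we obtain
$\tilde\cE_{\R^2}(\varphi_1) = -(\frac12 + o(1))k^2 < 0$. So we assume
henceforth that $A > 1$.

\medskip\noindent{\bf Step 3: bounds on the neutral mode.} Applying
\eqref{eq:Dir} to $\varphi_1$, we find
\begin{equation}\label{eq:two}
  \int_\Omega\frac{\tilde e(\varphi_1-p)}{\tau^2}\dd x +
  \int_{\R^2\setminus\Omega}\frac{\tilde e(\varphi_1)}{\tau^2}\dd x \,=\,
  \tilde\cE_{\R^2}(\varphi_1) \,\le\, Ck^2\,.
\end{equation}
Since $\varphi_1 = S(\eta)$ in $\cC_{\tau_0}$, the second integral is at
least $C^{-1}k^2(|\tau_\pm|^{-1} - \tau_0^{-1})$. The walls therefore stay
away from $\Gamma$: there exists $d \in (0,\tau_0/4)$, depending only on $A$,
such that $\cC_{4d} \subset \Omega$. The first integral in \eqref{eq:two}
then gives
\begin{equation}\label{eq:pbd}
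  \int_{\Omega\setminus\cC_d}\frac{e(p)}{\tau^2}\dd x +
  \int_{\cC_{4d}}\bigl(e(p) + |v|^2\bigr)\dd x \,\le\, Ck^2\,.
\end{equation}
For the bound on $v$, we used that
$v = \nabla q\cdot\mathsf{M}\nabla p/(\mathsf{J}\tau)$ in the present
variables, and that
$|\nabla q\cdot\mathsf{M}\nabla\varphi_1| \le C|\tau|\,|S'|$ in $\cC_{4d}$.

We now apply Lemma~\ref{lem:local} to the unstable modes $p_j$ of
Proposition~\ref{prop:hom}, after rescaling but before pulling back by
$\Psi$. We take $O' = \cC_{2d}$ and $O = \cC_{3d}$, so that
$\Psi(\cC_d) \subset O'$ and $O \subset \Psi(\cC_{4d})$. The constant is
uniform by Lemma~\ref{lem:straight}. Letting $j \to \infty$ and using
\eqref{eq:pbd}, we obtain $\|\nabla p\|_{H^2(\cC_d)} \le Ck$. Altogether,
$\|p\|_\Omega \le Ck$.

\medskip\noindent{\bf Step 4: the odd part is negligible.} The annulus
$\Omega$ is invariant under $x_2 \mapsto -x_2$. Let $p_{\rm o}$ be the odd
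part of $p$, and write $S = S_{\rm e} + S_{\rm o}$. Then
$p_{\rm o} \in H^3(\Omega)$ has zero normal derivative on $\Gamma$, and
$\|p_{\rm o}\|_\Omega \le Ck$. With $\chi = p_{\rm o}$, the relation
\eqref{eq:neutral} reads
\[
  \tilde\cE_\Omega(p,p_{\rm o}) \,=\, i\pi\,\tilde m_{p,p_{\rm o}}'(0)\,.
\]
For the unperturbed forms, $\cE_\Omega(p,p_{\rm o}) = \cE_\Omega(p_{\rm o})$
and $Q(S,S_{\rm o}) = Q(S_{\rm o})$ are real. Taking imaginary parts and
using \eqref{eq:Qpert}, \eqref{eq:Epert}, we conclude that
$Q(S_{\rm o}) = o(1)k^2$. By Lemma~\ref{lem:odd} and \eqref{eq:Qdef}, this
implies $\|S_{\rm o}\|_{H^1} = o(1)k$. Therefore
\[
  \cN(S_{\rm e}) \,=\, 1 + o(1)\,, \qquad Q(S_{\rm e}) \,=\, o(1)\,k^2\,,
  \qquad \|RS_{\rm o}\|_{\R^2} \,=\, o(1)\,k\,.
\]
By \eqref{eq:prod}, \eqref{eq:I1} and \eqref{eq:Epert}, the extension
$\varphi = S_{\rm e} + RS_{\rm o}$ satisfies
\[
  \tilde\cE_{\R^2}(\varphi) \,=\, -\frac{A^2k^2}{A+1} + o(1)\,k^2 \,<\, 0\,.
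\]
This last contradiction completes the proof of Theorem~\ref{thm:main2}.

\section{Uniform resolvent estimates}\label{sec5}

The operator $L$ generates a strongly continuous group, since the energy
estimate gives $\|e^{tL_k}\| \le e^{C|t|}$ with $C$ independent of $k$. By
the Gearhart-Pr\"uss theorem \cite{Pr}, a semigroup on a Hilbert space is
$\cO(e^{at})$ if the resolvent of its generator exists and is bounded in the
half-plane $\Re s \ge a$. In view of Plancherel's identity,
Theorem~\ref{thm:main3} is thus a consequence of the following statement,
applied to $L$ and $-L$.

\begin{prop}\label{prop:res}
Let $D$ be as in Theorem~\ref{thm:main1} or~\ref{thm:main2}, and let
$a > 0$. There exists $C > 0$ such that $\|(s-L_k)^{-1}f\| \le C\|f\|$ for all
$k \neq 0$, all $f \in X_k$, and all $s$ with $|\Re s| \ge a$.
\end{prop}

\begin{proof}
The resolvent exists by Proposition~\ref{prop:red}. Let $u = (s-L_k)^{-1}f$,
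$\gamma = s + ikU$ and $w = \nabla U\cdot u_\perp$. Then
\begin{equation}\label{eq:res}
  \gamma u + we_z + \nabla_k p \,=\, f\,, \qquad
  \|\nabla_k p\|^2 \,=\, 2ik\int_D w\bar p\dd x\,.
\end{equation}

\noindent{\bf Step 1: small $|k|$.} As $u \in X_k$, we have
$\int_D w\dd x = ik\int_D Uu_z\dd x$. Separating the mean of $p$ in
\eqref{eq:res}, we deduce that $\|\nabla_k p\| \le C|k|\,\|u\|$. Since
$(\gamma+B)^{-1} = \gamma^{-1} - \gamma^{-2}B$ is uniformly bounded, we get
$\|u\| \le C\|f\| + C|k|\,\|u\|$, and the result follows if $|k|$ is small.

\medskip\noindent{\bf Step 2: large $|k|$.} By density we can assume that $f$
is smooth and compactly supported in $D$, so that $u$ is smooth. For
$|k| \ge 1$, \eqref{eq:res} and \eqref{eq:press} give
$\|\nabla_k p\| \le 2\|w\|$ and $\|\nabla^2p\| \le C|k|\,\|w\|$. In
particular $\|u\| \le C(\|f\| + \|w\|)$, and it suffices to bound $w$.

Let $F = \nabla U\cdot f_\perp$. We apply $\Delta_k$ to the relation
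$\gamma w = F - \nabla U\cdot\nabla p$. With the same cancellation as in
\eqref{eq:veq}, we obtain
\[
  \gamma\,\Delta_k w \,=\, \Delta_k F + g\,, \qquad
  g \,=\, -2\nabla^2U:\nabla^2p - ik(\Delta U)w\,, \qquad
  \|g\| \,\le\, C|k|\,\|w\|\,.
\]
Let $\zeta \in H^1_0(D)$ solve $\Delta_k\zeta = \bar w$. Then
$k^2\|\zeta\| + |k|\,\|\nabla\zeta\| \le 2\|w\|$, hence
$\|\Delta_k(\zeta/\gamma)\| \le C\|w\|$. As $w$ vanishes on $\partial D$,
\[
  \|w\|^2 \,=\, \int_D\zeta\,\Delta_k w\dd x \,=\,
  \int_D\Bigl(F\,\Delta_k\frac{\zeta}{\gamma} + \frac{g\zeta}{\gamma}\Bigr)\dd x
  \,\le\, C\|f\|\,\|w\| + \frac{C}{|k|}\,\|w\|^2\,.
\]
Thus $\|w\| \le C\|f\|$ if $|k|$ is large.

\medskip\noindent{\bf Step 3: intermediate $k$.} When $k$ ranges over a
compact subset of $\R\setminus\{0\}$, the operators $L_k$ are bounded and
norm continuous in $L^2(D)^3$. The estimate is then obvious for large $|s|$.
For bounded $s$, it follows from Proposition~\ref{prop:red} by compactness.
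\end{proof}

\section{Appendix}\label{sec6}

\subsection{Proof of Lemma~\ref{lem:hole}}\label{subsec61}

Let $\omega = D\setminus\Omega_\delta$. Near $x_*$ we use Morse coordinates
$y$, in which $U = 1 - |y|^2$ and $\omega = \{|y|^2 \le \delta\}$. Let
$\zeta$ be a fixed cutoff function, supported in that chart and equal to $1$
near $y = 0$. We extend $\varphi \in H^1(\Omega_\delta)$ to $\omega$ by the
formula $\hat\varphi(y) = (\zeta\varphi)(\delta y/|y|^2)$. The inversion
preserves the Dirichlet integral, and here it does not increase the $L^2$
norm. Hence $\|\hat\varphi\|_{H^1(D)} \le C\|\varphi\|_{H^1(\Omega_\delta)}$,
uniformly for small $\delta$.

Given $v \in L^2(D)$, let $p$ and $p_\delta$ solve the Neumann problem
$\Delta_k p = 2v$ in $D$ and in $\Omega_\delta$, respectively. For any
$\varphi \in H^1(\Omega_\delta)$ we have
\[
  \int_{\Omega_\delta}e(p_\delta-p,\varphi)\dd x \,=\,
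  \int_\omega\Bigl(e(p,\hat\varphi) + 2v\overline{\hat\varphi}\Bigr)\dd x\,.
\]
Since $\|p\|_{H^2(D)} \le C\|v\|$ and $H^1(D) \subset L^4(D)$, the right-hand
side is at most $C|\omega|^{1/4}\|v\|\,\|\varphi\|_{H^1}$. Taking
$\varphi = p_\delta - p$, we arrive at
\[
  \|\nabla(p_\delta-p)\|_{L^2(\Omega_\delta)} + \|\nabla p\|_{L^2(\omega)}
  \,\le\, C|\omega|^{1/4}\|v\|\,,
\]
which proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:straight}}\label{subsec62}

By elliptic regularity, $U\circ\Phi \to 1 - q$ in $C^\infty(\overline E)$. So
$D$ is eventually admissible, and $x_* \to 0$. After a translation we can
assume that $x_* = 0$. The function $g = 1 - U - q$ tends to zero in
$C^\infty(\overline D)$, and we extend it to the plane with the same property
and with support in a fixed ball. Since $g(0) = 0$ and $\nabla g(0) = 0$, we
have $|\partial^\alpha g(x)| \le o(1)|x|^{2-|\alpha|}$ for every multi-index
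$\alpha$. These bounds are invariant under the rescaling, so that, uniformly
in $c$,
\[
  |\partial^\alpha(\tilde q - q)(x)| \,\le\, o(1)\,|x|^{2-|\alpha|}\,,
  \qquad x \neq 0\,.
\]
For each $x \neq 0$, the equation $\tilde q(\varrho x) = q(x)$ thus has a
unique solution $\varrho = \varrho(x) > 0$. By the implicit function theorem,
$|\partial^\alpha(\varrho-1)(x)| \le o(1)|x|^{-|\alpha|}$. The map
$\Psi_1(x) = \varrho(x)x$ therefore satisfies i) and ii).

To obtain iii), we use the coordinates $(\tau,\eta)$ near $\Gamma$, and we set
\[
  \Psi_2(\tau,\eta) \,=\, \bigl(\tau,\,\eta + \tau\zeta(\tau)\theta(\eta)\bigr)\,,
  \qquad \theta \,=\, -\frac{\partial_\tau\Psi_1\cdot\partial_\eta\Psi_1}
  {|\partial_\eta\Psi_1|^2}\bigg|_{\tau=0}\,,
\]
where $\zeta$ is a fixed cutoff function with small support, equal to $1$
near $0$. As the coordinates $(\tau,\eta)$ are orthogonal on $\Gamma$, we
have $\theta \to 0$ in $C^\infty$. The map $\Psi_2$ preserves $q$, and
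$\Psi = \Psi_1\circ\Psi_2$ satisfies
$\partial_\tau\Psi\cdot\partial_\eta\Psi = 0$ on $\Gamma$. It has all the
required properties. \qed

\subsection{Proof of Corollary~\ref{cor:visc}}\label{subsec63}

Suppose that \eqref{eq:NS} has solutions with $\|u\| = 1$ and $\Re s \ge a$
along a sequence $\nu \to 0$. Testing \eqref{eq:NS} with $\bar u$, we see
that $s$ is bounded and that
\begin{equation}\label{eq:NSen}
  a + \nu\|\nabla_k u\|^2 \,\le\, C\|u_\perp\|\,.
\end{equation}
In particular $\nu\Delta_k u \to 0$ in $H^{-1}(D)$. By Ne\v{c}as' inequality
$\|p\| \le C(\|p\|_{H^{-1}} + \|\nabla p\|_{H^{-1}})$ and because $k \neq 0$,
we have
\[
  \|p\| \,\le\, C\bigl(\|u\|_{H^{-1}} + \|\nu\Delta_k u\|_{H^{-1}}\bigr)\,.
\]
Any weak limit point of $u$ belongs to $X_k$ and to the kernel of
$s_* - L_k$, for some $s_*$ with $\Re s_* \ge a$. By \eqref{eq:spec}, it is
zero. Hence $u \to 0$ in $H^{-1}(D)$, and $p \to 0$ in $L^2(D)$. Testing the
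transverse components of \eqref{eq:NS} with $\bar u_\perp$ and using
$\div u_\perp = -iku_z$, we get $a\|u_\perp\|^2 \le |k|\,\|p\| \to 0$. This
contradicts \eqref{eq:NSen}. \qed

\end{document}
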